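\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\ketbra}[2]{\vert #1\rangle\langle #2\vert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Lieb-Schultz-Mattis fails for open systems]{A Counterexample to the
Lieb-Schultz-Mattis Theorem for Open Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a translation invariant, finite-range, particle-conserving
Lindbladian on a ring which, at half filling, has a unique steady state and a
spectral gap bounded below independently of the length $L$, for all large
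$L\equiv 2 \pmod 4$. This disproves the Lieb-Schultz-Mattis theorem for open
systems proposed by Kawabata, Sohal, and Ryu \cite{KSR}, and the conjecture of
Gu, Wang, and Wang \cite{GWW} that a strong $U(1)$ symmetry and translation
invariance make every charge sector gapless. The example is a classical
irreversible lattice gas supplemented by dephasing.
\end{abstract}
\maketitle

\section{Introduction and main result}

\subsection{Introduction}
A translation invariant Hamiltonian on a ring of length $L$ that conserves the
particle number has a gap at most of order $1/L$ whenever the filling is not an
integer \cite{LSM,AL,YOA}. Oshikawa \cite{Osh} explained this by threading a
quantum of flux through the ring. His argument assumes that a gap, if present,
survives the insertion of flux. Hastings \cite{Has} showed how locality can
replace this assumption for Hamiltonians in higher dimensions.

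For an open system the Hamiltonian is replaced by a Lindblad generator, and the
ground state by a steady state. Kawabata, Sohal, and Ryu \cite{KSR} stated the
corresponding theorem: a translation invariant Lindbladian with a strong $U(1)$
symmetry can be gapped with a unique steady state in a sector of fixed charge
only if the filling is an integer. Their derivation uses Oshikawa's assumption,
as they point out. Gu, Wang, and Wang \cite{GWW} conjectured that the gap closes
at integer filling as well, because a conserved density must have slow modes.
This expectation is now used as a general principle, see e.g.\ \cite{Gop}. Its
classical version says that a homogeneous conservative lattice gas on a ring
has no uniform spectral gap.

It is known that the gap of a non-normal generator can stay open while the time
needed to reach the steady state diverges \cite{MS,Haga}. The asymmetric
exclusion process with open ends is a standard example \cite{dGE}. Such
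examples rely on a boundary, and the statement in \cite{KSR} excludes them by
requiring translation invariance. To our knowledge, the case of a ring has been
neither proved nor disproved.

We show that the statement is false, already for classical lattice gases at half
filling. The particles in our model elect one of their number to act as a
boundary. They then move this boundary around the ring in such a way that
neither its position nor the timing of its motion gives rise to a small
eigenvalue.

Several ideas are borrowed. Using an alternating coloring of an odd ring to
guarantee that a leader exists is familiar from self-stabilizing algorithms
\cite{Her,AAFJ}, and breaking ties with random labels goes back to \cite{IR}.
Our clock is a real-time version of the marker construction of symbolic
dynamics \cite{Kri}. None of these works is needed in the proofs, which are
self-contained.

\subsection{Setup and main result}
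Let $\Sigma$ be a finite set with a distinguished element $\emptyset$. Each site
$x$ of the ring $\Z_L$ has the Hilbert space $\mathbb{C}^\Sigma$. It is empty in
the state $\emptyset$, and otherwise holds one particle with an internal state.
Put $q_x=1-\ketbra{\emptyset}{\emptyset}_x$ and $Q=\sum_x q_x$. We consider
generators
\begin{equation}
\cL\rho=-i[H,\rho]+\sum_a\Big(V_a\rho V_a^*-\tfrac12\{V_a^*V_a,\rho\}\Big)
\end{equation}
subject to two conditions.

\medskip\noindent
{\em Condition O1:} $H$ is the sum of the translates of one local operator, and
the $V_a$ are the translates of finitely many local operators. Neither $\Sigma$
nor these operators depend on $L$.

\medskip\noindent
{\em Condition O2:} $H$ and every $V_a$ commute with $Q$. This is strong $U(1)$
symmetry in the sense of \cite{BP}.

\medskip
By O2, $\cL$ restricts to the operators on the eigenspace $Q=N$. List the
eigenvalues of the restriction with algebraic multiplicity and delete one copy
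of $0$. The {\em gap} $\gamma_{L,N}$ is the minimum of $-{\rm Re}\,\lambda$ over
the remaining eigenvalues $\lambda$. If it is positive, the steady state in this
sector is unique.

\begin{thm}\label{thm:main}
There are a generator satisfying O1 and O2 and a constant $\gamma>0$ such that
\[
\gamma_{2N,N}\geq\gamma\qquad\mbox{for every odd } N\geq 9 .
\]
\end{thm}

We derive this from a statement about lattice gases.

\begin{thm}\label{thm:gas}
There are a constant $\gamma>0$ and a continuous-time Markov process on
$\Sigma^{\Z_L}$ with the following properties. Its moves conserve the number of
particles, involve at most seven consecutive sites, and have translation
invariant rates that do not depend on $L$. For $L=2N$ with $N\geq9$ odd, and any
two configurations $\eta,\eta'$ with $N$ particles,
\begin{equation}\label{eq:tv}
\Vert P_t(\eta,\cdot)-P_t(\eta',\cdot)\Vert_{\rm TV}\leq C_L\,e^{-\gamma t}
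\qquad (t\geq0).
\end{equation}
\end{thm}

Here and below, $C_L$ denotes finite constants that may depend on $L$ in any
way, while $c,C>0$ are absolute constants.

\subsection{Structure of the proof}\label{sec:structure}
The gap measures only an asymptotic rate. A procedure that takes a time of order
$L$ and fails with probability $e^{-cL}$ therefore contributes a rate of order
one, if it is repeated without interruption. We use this twice. First, competing
leaders compare random labels until only one is left. Second, the leader shifts
the entire configuration, again and again, by a random distance which is uniform
on $\Z_L$ up to an exponentially small error.

These procedures must be started by a clock that strikes at intervals of order
$L$. A periodic clock would not do, since its phase is a slow variable. Our
clock reads a stream of random bits and is reset at the local maxima of that
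stream in lexicographic order. It forgets its past at a rate independent of $L$.
The model is defined in Section \ref{sec:model}.

Consider a waiting time $\tau$ measured from a stopping time. We call $\tau$
{\em fast} if $\E(e^{c\tau}\mid{\rm past})\leq C_L$, and we say that it has
{\em cost} $x$ if $\E(e^{\tau/240}\mid{\rm past})\leq e^{Cx}$. Costs of
successive waiting times add. A sum of at most $C_L$ successive fast times is
fast, with the same $c$. If a task needs at most $k$ moves, and one of them is
always available at rate at least $1$, then it has cost $k$.

In Section \ref{sec:election} we define a set $\cS$ of configurations with a
single leader and prove the first of two estimates. The second is proved in
Section \ref{sec:coupling}.

\begin{prop}\label{prop:elect}
The process never leaves $\cS$. From every configuration with $N$ particles, the
time to reach $\cS$ is fast.
\end{prop}

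\begin{prop}\label{prop:couple}
Two copies of the process started in $\cS$ can be coupled so that they agree
after a fast time.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:gas} and \ref{thm:main}]
Run two copies until both are in $\cS$, and then couple them. They agree after a
fast time, which gives (\ref{eq:tv}). By (\ref{eq:tv}), the Markov semigroup
acting on functions modulo constants has norm at most $C_Le^{-\gamma t}$. Hence
$0$ is a simple eigenvalue of the Markov generator, and all its other
eigenvalues have real part at most $-\gamma$. Lemma \ref{lem:lindblad} turns
this generator into a Lindbladian with gap at least $\min(\gamma,1)$.
\end{proof}

The technical estimates used along the way are collected in Section
\ref{sec:aux}.

\subsection{Scope of the result}
The twist of Lieb, Schultz, and Mattis still produces a slow observable. What
fails is the step from a slow observable to an eigenvalue.

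\begin{prop}\label{prop:twist}
Let $\cL$ satisfy O1 and O2, let $0<N<L$, and let $\rho$ be a translation
invariant steady state with $Q=N$. Put $\langle A,B\rangle=\Tr\rho A^*B$ and
$W=\exp(2\pi i\sum_x xq_x/L)$. Then $\langle 1,W\rangle=0$ and
$-{\rm Re}\,\langle W,\cL^*W\rangle\leq K/L$, where $K$ depends only on the local
terms of $\cL$. If $\rho$ is faithful in its sector and $\cL^*$ is normal for
this inner product, then $\gamma_{L,N}\leq K/L$.
\end{prop}

\begin{proof}
A translation multiplies $W$ by $e^{\pm2\pi iN/L}\neq1$ in the sector, so
$\Tr\rho W=0$. Stationarity of $\rho$ gives
$-2\,{\rm Re}\,\langle W,\cL^*W\rangle=\sum_a\Tr\rho\,[V_a,W]^*[V_a,W]$. Each
$V_a$ commutes with the charge in its support, so $\Vert[V_a,W]\Vert=O(1/L)$.
For the last claim, expand $W$ in an orthonormal eigenbasis of $\cL^*$ that
contains $1$.
\end{proof}

Thus non-normality is essential in Theorem \ref{thm:main}. This supports the
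proposal of \cite{Gop} to state the constraint for singular values. Our example
does not mix rapidly: particles have bounded speed, so $C_L$ in (\ref{eq:tv})
grows at least exponentially. The set $\Sigma$ is very large, and we have not
tried to optimize it or $\gamma$. We make no claim about other fillings or about
lengths divisible by $4$. The oddness of $N$ is used only in the rules that
maintain a leader.

\section{Construction of the dynamics}\label{sec:model}

From now on $L=2N$, with $N\geq9$ odd, and there are $N$ particles. For the
purpose of description we number them in cyclic order. Particle $i$ is at $x_i$,
and $g_i=x_{i+1}-x_i$ is the {\em spacing} ahead of it. The mean spacing is $2$.
A particle takes its internal state along when it jumps.

\subsection{Jumps and leaders}
The first rule evens out the spacings.
\begin{itemize}
\item[(J)] Particle $i$ jumps one site to the right at rate $1$ if $g_i>g_{i-1}$
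or $g_i\geq4$.
\end{itemize}
Every other move involves at most three consecutive particles, and is suspended
unless the spacings between these particles are at most $3$.

Each particle has a flag, a color in $\{0,1\}$, a paint which is white or red,
and a digit in $\{1,\dots,64\}$. A particle whose flag is raised is a
{\em leader}. A {\em segment} consists of a leader and the non-leaders that
follow it, up to the next leader. The {\em label} of a segment is the integer
formed by its digits, read from left to right in base $65$. A longer segment
always has a larger label.

The pair $(i-1,i)$ is {\em good} if the two particles have the same paint and
different colors, or if $i-1$ is white and $i$ is red. A leader $i$ is
{\em removable} if $i-1$ is white and differs from $i$ in color. To {\em flip} a
red particle is to make it white and change its color. The following moves have
rate $1$.
\begin{itemize}
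\item[(E1)] A non-leader $i$ for which $(i-1,i)$ is not good raises its flag.
\item[(E2)] Let $i$ be a red non-leader with $i-1$ white. If their colors
differ, $i-1$ turns red. If they agree, $i$ is flipped.
\item[(E3)] A removable leader lowers its flag. A red leader that is not
removable is flipped.
\item[(E4)] A white particle of color $1$ that is followed by a leader turns
red.
\end{itemize}

\subsection{Pipelines}
Every leader operates a {\em pipeline}. Its route consists of the leader's own
segment $A$, whose particles play {\em role 1}, followed by the next segment
$B$, whose particles play {\em role 2}. The route has length $n=|A|+|B|$. If
there is only one leader, then $A=B$, the route goes around the ring twice, and
$n=L$.

The pipeline runs through its route $302$ times, from left to right on odd
passes and from right to left on even passes. Each visit to a particle is a
{\em stage}, so there are $M=302n$ stages. Each stage has a finite register and
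a slot that can hold one {\em token}. A particle stores one register and one
slot for each pass and each role. Which stage follows which is determined
locally by the flags. In particular, the pipelines are relinked automatically
when a flag changes.

Tokens carry finitely many finite fields and move as an exclusion process. At
rate $1/60$ a new token enters slot $1$, if that slot is empty. It carries a
fresh fair bit $\xi$, and its other fields have fixed initial values. At rate
$1$ a token advances to the next slot, if that slot is empty. At rate $1$ the
token in slot $M$ leaves. We number tokens in their order of entry. The motion
of the tokens does not depend on their contents.

On entering a slot, a token executes the corresponding stage as described below.
Register fields that the stage has no use for are set to zero. Anything left
unspecified is fixed in an arbitrary deterministic way. A stage {\em delays} a
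field if it exchanges this field of the token with a field of its register.
After $j$ such stages, token $m$ carries the value that token $m-j$ brought in.

\subsection{The clock}\label{sec:clock}
The first $300$ passes form five blocks of $T=60n$ stages each.

\smallskip\noindent
{\em Block 1.} Each stage delays a copy of $\xi$, so that at the $j$-th stage
token $m$ carries both $\xi_m$ and $\xi_{m-j}$. If these differ, a register bit
$c_j$ is set to $\xi_m$. Otherwise $c_j$ is kept. Write $c_j(m)$ for its value
after token $m$. The token accumulates the conjunction of these bits. Another
field, initially $0$, is at each stage first delayed and then replaced by its
disjunction with $c_j(m)$. Token $m$ therefore leaves the block with
\[
p_m=\bigwedge_{j=1}^T c_j(m),\qquad v_m=\bigvee_{j=1}^T c_j(m-T+j).
\]

\noindent
{\em Block 2.} Each stage delays $p$. Token $m$ is a {\em beat} if $p_{m-T}=1$
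and $v_m=0$.

\smallskip\noindent
{\em Block 3.} By delaying a copy of the beat bit, this block gives token $m$ a
bit $z_m$ which is $1$ exactly when one of the tokens $m-T,\dots,m-1$ is a beat.

\smallskip\noindent
{\em Block 4.} This is a binary counter. Each register has a counter bit and an
activity bit. A beat sets both to $0$. Any other token enters the block with
carry $1$. If it reaches a stage with carry $1$ and has $z=1$, it first makes
that stage active. An active stage adds the carry to its counter bit and passes
on the new carry. An inactive stage leaves the carry unchanged. A token is a
{\em tick} if it is a beat or leaves the block with carry $1$.

\smallskip\noindent
{\em Block 5.} By delaying the tick bit, this block declares token $m$ a
{\em draw} if token $m-T$ is a tick and none of the tokens $m-T+1,\dots,m$ is.

\subsection{Comparing labels}
Pass $301$ is the {\em reading pass} and pass $302$ is the {\em writing pass}.
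Tokens have two fields $\lambda,\lambda'\in\{0,\dots,64\}$, initially $0$. In
the reading pass, a stage of role 1 delays $\lambda$, with one exception: a draw
keeps $\lambda=0$ and copies the digit of the particle into the register. Stages
of role 2 treat $\lambda'$ in the same way. The tokens behind a draw thus carry
out the digits of the labels of $A$ and $B$, least significant digit first,
followed by zeros.

The last stage of the reading pass keeps a symbol from $\{<,=,>\}$. A draw sets
it to $=$. Any other token with $\lambda\neq\lambda'$ sets it to the result of
comparing $\lambda$ with $\lambda'$. The reading pass also delays a copy of the
draw bit. A token that leaves the pass with this bit set is a {\em reporter},
and it picks up the symbol as its {\em verdict}.

If the verdict is $>$, the reporter at once paints the last particle of $B$ red.
We call this a {\em request} to $B$. If the verdict is $=$, then during the
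writing pass the reporter replaces each digit of $B$ by a fresh uniform digit.
We call this a {\em rewrite} of $B$. It starts with the verdict and ends when
the reporter leaves the pipeline.

\subsection{Moving the leader}
Each of the last $2n$ stages also has a slot for one {\em pellet}, which carries
one bit. Pellets travel against the direction of the tokens: pellet slot $k$
belongs to stage $M+1-k$. Thus pellet slots $1,\dots,n$ lie on the writing pass,
slots $n+1,\dots,2n$ lie on the reading pass, and slot $2n$ is at the leader.
The stage of pellet slot $n+j$ has two more register bits, $s_j$ and $u_j$.

In the reading pass, a draw sets each $s_j$ to $0$ and each $u_j$ to a fresh
fair bit. In the writing pass, it puts a pellet with bit $0$ into every pellet
slot it visits, replacing what was there.

A pellet advances at rate $1$ when the next pellet slot is empty. On entering
slot $n+j$, it adds $u_j$ and its own bit to $s_j$, and takes the carry as its
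new bit. A pellet with bit $0$ in slot $2n$ disappears at rate $1$. A pellet
with bit $1$ in slot $2n$ disappears at rate $1$ provided both spacings next to
the leader equal $2$, and the leader then jumps one site to the right.

Suppose no pellets are present when a draw enters the reading pass, and no other
draw enters until its pellets are gone. Then the draw creates exactly $n$
pellets. Each of them adds $U=\sum_j u_j2^{j-1}$ to an $n$-bit accumulator that
starts at $0$, and leaves with the overflow. The number of jumps they cause is
therefore
\begin{equation}\label{eq:D}
D=\lfloor nU/2^n\rfloor,\qquad U\mbox{ uniform on }\{0,\dots,2^n-1\}.
\end{equation}

This completes the definition. The set of internal states is finite, and no rule
refers to $L$, $n$, or the position on the ring. Every move is determined by
seven consecutive sites and conserves the number of particles.

\subsection{Regular pipelines}
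Initially the tokens and registers have arbitrary contents. The next lemma says
that these are soon flushed out.

\begin{lem}\label{lem:regular}
As long as all spacings are at most $3$ and the set of leaders does not change,
each pipeline becomes {\em regular} after a fast time. This means that from then
on:
\begin{itemize}
\item[(i)] successive draws are more than $T$ and at most $3T$ tokens apart;
\item[(ii)] the reporters are the tokens $d+n$ with $d$ a draw, and each of them
leaves the pipeline before the next draw enters the reading pass;
\item[(iii)] the verdict of $d+n$ compares the two numbers formed by the digits
that $d$ found in $A$ and in $B$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\sigma$ from Lemma \ref{lem:clock} and wait until token $\sigma+3T$ has
left. This time is fast by Lemma \ref{lem:flow}. Part (i) is contained in Lemma
\ref{lem:clock}. A token $m\geq\sigma+n$ is a reporter exactly when $m-n$ is a
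draw. The last two passes have only $2n$ slots and $T>3n$, which gives (ii).
None of the tokens $d+1,\dots,d+n$ is a draw. They carry out all digits of both
numbers, and the last pair of unequal digits decides the verdict. This is (iii).
\end{proof}

\section{Election of a leader}\label{sec:election}

\subsection{Spacings and paint}
Call a configuration {\em ordered} if all spacings are at most $3$ and $(i-1,i)$
is good for every non-leader $i$.

\begin{lem}\label{lem:ordered}
The process reaches an ordered configuration in a fast time, and it then stays
ordered. Every ordered configuration has a leader.
\end{lem}

\begin{proof}
No jump increases the excess $\sum_i\max(g_i-3,0)$. If the excess is positive,
there are indices $a,b$ such that $g_a\leq2$, $g_b\geq4$, and $g_i=3$ for all $i$
strictly between $a$ and $b$ going to the right. Particle $b$ can jump at rate
$1$. A jump of $a+1$ or $b$ either lowers the excess or produces such a pattern
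with fewer spacings in between. The particles $a+2,\dots,b-1$ cannot jump, and
all other jumps preserve the pattern. Hence the excess decreases at cost $N$,
and it vanishes after a fast time.

Next, no move creates a non-leader $i$ for which $(i-1,i)$ is not good. Suppose
a white particle turns red. If the pair on its left was good, it was
white--white and becomes white--red. Its right neighbor is either a leader, or
is red with the other color. Now suppose a particle is flipped. Either it is a
leader, or it forms a good white pair with its left neighbor afterwards. If the
pair on its right was good, it was red--red and becomes white--red. Finally, a
flag is lowered only at a good pair. So after at most $N$ applications of (E1)
the configuration is ordered.

If there were no leader, all pairs would be good. No red particle would be
followed by a white one, so all particles would have the same paint. The colors
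would then alternate around the ring, which is impossible for odd $N$.
\end{proof}

In ordered configurations (E1) never applies, so leaders can only disappear.
Each segment consists of a white part followed by a red part, and the colors
alternate within each part. The paint of a segment $S$ evolves in {\em rounds}.
When $S$ is white, a round is started by a request or by (E4). By (E2) the red
paint spreads to the leader. By (E3) the leader is flipped, unless it is
removable. By (E2) the other particles are then flipped from left to right.
Requests that arrive during a round have no effect. As long as $S$ has a red
particle, either the next move of the round or the removal of its leader is
available at rate $1$. A round takes at most $2|S|$ moves, and a complete round
changes the color of each particle once. In view of (E4), we obtain the
following.

\begin{lem}\label{lem:settle}
Suppose a segment $S$ of an ordered configuration receives no further requests.
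Then, at cost $|S|$, either some leader is removed, or $S$ becomes white with
last particle of color $0$ and stays so until a leader is removed.
\end{lem}

\subsection{Removing a leader}

\begin{lem}\label{lem:remove}
From an ordered configuration with $k\geq2$ leaders, the time until a leader is
removed is fast.
\end{lem}

\begin{proof}
We stop everything at the first removal. By Lemma \ref{lem:regular} we may
assume that all pipelines are regular at time $0$. Let $\tau$ be the time of the
first removal and $\ell$ the maximal length of a segment. Call a segment
{\em long} if it has length $\ell$. Every pipeline has $n\leq2\ell$. Let $R$ be
the number of rewrites of long segments that start in $(0,\tau)$.

\smallskip\noindent
{\em Step 1: rewrites are rare.} We claim that
\begin{equation}\label{eq:R}
\Prob(R\geq r)\leq (r+1)^k\,64^{k\ell}\,2^{-r\ell}\leq C_L2^{-r\ell/2}.
\end{equation}
For each segment $S$, sample in advance independent uniform words
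$\theta^{S,s}$, $s\geq0$. The word $\theta^{S,s}$, $s\geq1$, is used by the
$s$-th rewrite of $S$ that starts after time $0$. The word $\theta^{S,0}$ is used
by the rewrite in progress at time $0$, if there is one. Let $\theta^{S,-1}$ be
the digits of $S$ at time $0$.

Among the first $r$ rewrites of long segments, let $r_S$ be the number that
belong to $S$. There are at most $(r+1)^k$ possible values of $(r_S)$, and we
fix one. A cycle can be colored with three colors. Hence there is a set
$\mathcal{B}$ of segments with $r_B\geq1$, no two of them adjacent, such that
$\sum_{B\in\mathcal{B}}r_B\geq r/3$. Condition on the words of all segments
outside $\mathcal{B}$.

Let $B\in\mathcal{B}$ have predecessor $A$, and let $1\leq s<r_B$. By Lemma
\ref{lem:regular}, the draw responsible for rewrite number $s+1$ of $B$ found
the word $\theta^{B,s}$ in $B$, and it found the same digits in $A$. So $A$ is
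long, and for each position $j$,
\[
\theta^{B,s}_j=\theta^{A,\phi_j(s)}_j ,
\]
where $\phi_j$ is a nondecreasing function with values in $\{-1,0,\dots,r_A\}$.
There are at most $2^{r_A+r_B}$ such functions. The predecessors of the members
of $\mathcal{B}$ are distinct and lie outside $\mathcal{B}$. Hence there are at
most $2^{r\ell}$ choices for all the functions together. Each choice prescribes
at least $(r/3-k)\ell$ independent uniform digits. The probability is thus at
most $2^{r\ell}64^{-(r/3-k)\ell}$, and (\ref{eq:R}) follows.

\smallskip\noindent
{\em Step 2: progress between rewrites.} Suppose that at some stopping time no
long segment is being rewritten. We claim that the wait until such a rewrite
starts, or a leader is removed, has cost $\ell$. During this wait the labels of
the long segments are constant. Let $A$ be a long segment with the largest
label. Let $Z$ be its predecessor and $B$ its successor, where $Z=B$ is allowed.

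Wait for $4T$ tokens to leave each of the pipelines of the leaders of $Z$ and
$A$, with $T$ the block length of the respective pipeline. This has cost $\ell$
by Lemma \ref{lem:flow}. By then each of the two pipelines has issued a verdict
based on digits read during the wait, and all its later verdicts are of this
kind. If either verdict is $=$, a rewrite of a long segment has started.
Otherwise the verdicts are $Z<A$ and $A>B$ for the rest of the wait. This
includes the case where $Z$ or $B$ is short and its digits keep changing, since
length then decides the comparison.

So $A$ receives no further requests. By Lemma \ref{lem:settle} it becomes white,
with fixed colors, at cost $\ell$. On the other hand, $B$ receives a request
from every reporter. If the leader of $B$ is not removable, then it is flipped
at cost $\ell$: it suffices to finish the current round, wait for one request,
and let the red paint spread. This makes it removable. A removable leader is not
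flipped, so it stays removable and is removed at rate $1$. The claim follows.

\smallskip\noindent
{\em Step 3.} Divide $[0,\tau]$ into successive waits. If some long segment is
being rewritten, choose one such rewrite and wait for its end. This has cost
$\ell$ by Lemma \ref{lem:flow}. Otherwise wait as in Step 2. There are at most
$R+k$ waits of the first kind and $R+1$ of the second. Therefore, for every $r$,
\[
\Prob(\tau>t)\leq\Prob(R\geq r)+e^{C\ell(2r+k)-t/240}.
\]
Take $r=\lfloor t/(960C\ell)\rfloor$ and use (\ref{eq:R}). The factor $\ell$
cancels in the exponents, and $\Prob(\tau>t)\leq C_Le^{-ct}$.
\end{proof}

\subsection{The set $\cS$}
Lift the positions to $\Z$, so that $x_{i+N}=x_i+L$, and put $y_i=x_i-2i$. This
sequence is $N$-periodic. In an ordered configuration $|y_{i+1}-y_i|\leq1$, and
rule (J) applies to $i$ exactly when
\begin{equation}\label{eq:convex}
2y_i<y_{i-1}+y_{i+1}.
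\end{equation}
Such a jump does not increase $\max_iy_i$. We define $\cS$ to be the set of
ordered configurations that have exactly one leader, numbered $0$, and satisfy
$y_0=\max_iy_i$.

\begin{proof}[Proof of Proposition \ref{prop:elect}]
By Lemmas \ref{lem:ordered} and \ref{lem:remove}, after a fast time the
configuration is ordered with exactly one leader, and this remains true. As long
as $y_0<\max_iy_i$, no jump increases the maximum, and (\ref{eq:convex}) holds
for some $i$. Each jump increases $\sum_{i=0}^{N-1}y_i$ by one. So after at most
$N^2$ jumps $y_0=\max_iy_i$. This property is preserved by (J) and by the jumps
of the leader.
\end{proof}

In $\cS$ the leader never satisfies (\ref{eq:convex}), so it moves only by means
of pellets. We say that a configuration in $\cS$ is {\em at rest} if it has no
pellets and all its spacings equal $2$.

\section{Coupling}\label{sec:coupling}

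\begin{proof}[Proof of Proposition \ref{prop:couple}]
Here $n=L$ and $T=60L$. In each copy, number the particles starting from the
leader. Use the same Poisson clocks for corresponding moves. We bring the
components of the state into agreement one after another.

\smallskip\noindent
{\em Step 1: the clock.} By Lemma \ref{lem:flow}, after a fast time the same
slots hold tokens in the two pipelines. This remains so. From then on give new
tokens the same bits $\xi$ in both copies, and wait until token $\sigma+3T$ has
left, with $\sigma$ as in Lemma \ref{lem:clock}. Now both pipelines are regular,
and the contents of the five blocks agree forever. In particular, the draws
coincide.

\smallskip\noindent
{\em Step 2: labels and paint.} Since $A=B$, and no rewrite takes place while a
draw is reading, every verdict is $=$. Use the same fresh digits in both copies.
After one complete rewrite the labels agree. Once the next draw has left, all
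token contents agree, and so do all registers except for the bits $s_j,u_j$.

There are no further requests, and the only leader cannot be removed. By Lemma
\ref{lem:settle}, after a fast time all particles are white, the last one has
color $0$, and the colors alternate. This determines the paint and the colors,
which do not change any more.

\smallskip\noindent
{\em Step 3: positions.} We make repeated attempts. An attempt begins when a
draw leaves the pipeline. It uses the next two draws $d$ and $d'$, and it ends
when $d'$ leaves. It takes at most $6T=360L$ tokens.

Let $X,X'$ be the positions of the two leaders when $d$ enters the reading pass.
By (\ref{eq:D}), $D$ takes each value in $\{0,\dots,L-1\}$ with probability at
least $1/L-2^{-L}$. We can therefore couple the uniform bits $u_j$ written by
$d$ in the two copies so that
\begin{equation}\label{eq:meet}
X+D\equiv X'+D'\pmod L
\end{equation}
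with probability at least $1-L2^{-L}$. If $X=X'$, we take these bits to be
equal. For $d'$ we always use the same bits in both copies.

Call the attempt successful if (\ref{eq:meet}) holds and both copies are at rest
at the two moments when $d$ and $d'$ enter the reading pass. In that case the
particles of the two copies occupy the same sites when $d'$ enters, and there
are no pellets. The draw $d'$ then overwrites all the bits $s_j,u_j$ with equal
values. From then on the two copies agree.

It remains to bound the probability of failure. After a draw leaves the
pipeline, at least $T-2n=58L$ further tokens must leave before the next draw
enters the reading pass. This takes at least the time $\Gamma$ that the exit
clock needs to ring $58L$ times. The exit clock has rate $1$ and is independent
of the clocks for jumps and pellets. By Lemma \ref{lem:relax}, a given copy
fails to be at rest when the next draw enters with probability at most
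\[
\E\,e^{14L-\Gamma/3}=e^{14L}(3/4)^{58L}\leq e^{-2L}.
\]
Conditionally on the past, an attempt thus fails with probability at most
$4e^{-2L}+L2^{-L}\leq2^{-L/2}$. The number of tokens used up to the first
success exceeds $s$ with probability at most $C_L2^{-s/720}$. By Lemma
\ref{lem:flow}, the corresponding time is fast.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{The flow of tokens}
The occupied slots of a pipeline form an exclusion process on $M$ sites. It is
driven by Poisson clocks $0,\dots,M$, where clock $i$ moves a token from slot
$i$ to slot $i+1$. Clock $0$ governs entries and has rate $1/60$. The other
clocks have rate $1$. Let $J_t$ be the number of tokens that leave by time $t$.

\begin{lem}\label{lem:flow}
From any initial configuration,
\begin{equation}\label{eq:flow}
\Prob(J_t\leq s)\leq 61\cdot4^{M+2s}e^{-t/120}.
\end{equation}
Two copies driven by the same clocks differ at time $t$ with probability at most
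$6M4^{3M}e^{-t/4}$. Consequently, waiting for $s$ tokens to leave has cost
$M+s$. If the number of tokens is random, and exceeds $s$ with probability at
most $C_Le^{-cs}$, then the wait is fast.
\end{lem}

\begin{proof}
Define heights by $h_M=J_t$ and by letting $h_{i-1}-h_i$ be the occupation of
slot $i$. When clock $i$ rings,
\begin{equation}\label{eq:min}
h_i\ \mbox{ is replaced by }\ \min(h_{i-1},\,h_{i+1}+1),
\end{equation}
where terms with an index outside $\{0,\dots,M\}$ are omitted. Put
$f_i=4^{-2h_i-i}$. The new value of $f_i$ is $f_{i-1}/4$ or $f_{i+1}/4$, so it
is at most $(f_{i-1}+f_{i+1})/4$. The drift of $G=60f_0+\sum_{i\geq1}f_i$ is
therefore at most $-\frac12\sum_if_i\leq-G/120$. Since $G\leq61$ initially and
$G\geq4^{-M-2J_t}$, we obtain (\ref{eq:flow}).

Any two configurations are joined by at most $M$ changes at single slots. So we
may suppose that the second copy has one extra token, at slot $Y$. Until the
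copies agree, they continue to differ by one extra token at a moving position
$Y$. During this time the heights $h_i'=h_i-1_{\{i\geq Y\}}$ describe the second
copy and also obey (\ref{eq:min}). Let $K_t$ count the rings of clock $0$. Put
\[
f_i'=16^{K_t}\,4^{-2h_i'-i}\,1_{\{h_i'<h_i\}},\qquad F=\sum_if_i',
\]
and set $F=0$ once the copies agree. Note that $f'_0=0$.

Suppose that $h_i'<h_i$ after a ring of clock $i\geq1$. Then the neighbor $j$
that attains the minimum for $h'$ satisfies $h_j'<h_j$. So the new $f_i'$ is
again at most $(f_{i-1}'+f_{i+1}')/4$. A ring of clock $0$ multiplies $F$ by at
most $16$. The drift of $F$ is thus at most $(-\frac12+\frac{15}{60})F=-F/4$.
Initially $F\leq6$. While the copies differ, $h_M'<h_M\leq h_0\leq M+K_t$, and
hence $F\geq4^{-3M}$. This proves the second bound.

The statement about cost follows by integrating (\ref{eq:flow}). For a random
number of tokens, apply (\ref{eq:flow}) with $s=t/1000$, and add the probability
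that the number exceeds this value.
\end{proof}

\subsection{The clock forgets its past}
Fix a pipeline and a stopping time. Number the tokens that enter after this time
by $1,2,\dots$. The contents of the registers and of the older tokens are
arbitrary.

\begin{lem}\label{lem:clock}
There is a stopping index $\sigma$ for the sequence $(\xi_m)_{m\geq1}$, which
does not depend on the initial contents, such that
$\Prob(\sigma>s)\leq C_L2^{-s/4}$ and the following holds. Token $\sigma$ is a
draw. From $\sigma$ on, successive draws are more than $T$ and at most $3T$
apart. For $m\geq\sigma$, the contents of token $m$ in the five blocks, and the
contents of their registers after its passage, are functions of
$\xi_1,\dots,\xi_m$ alone.
\end{lem}

\begin{proof}
Put $w_m=\sum_{i=0}^{m-1}2^{-i}\xi_{m-i}$. Call $m>T$ a {\em peak} if
$w_m\geq w_{m'}$ whenever $|m-m'|\leq T$. Let $\sigma_0$ be the first $m$ such
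that, for every $j\leq T$, some $m'\in(j,m]$ has $\xi_{m'}\neq\xi_{m'-j}$. Then
$\Prob(\sigma_0>s)\leq T2^{T-s}$.

For $m\geq\sigma_0$ and $j\leq T$ we have $w_m\neq w_{m-j}$, and $c_j(m)=1$
exactly when $w_m>w_{m-j}$. Indeed, the most recent disagreement at lag $j$
decides both. Hence, for $m\geq\sigma_0$, token $m+T$ is a beat exactly when $m$
is a peak, and such peaks are more than $T$ apart. Let $m_1$ be the first peak
with $m_1\geq\sigma_0+T$, and put $\sigma=m_1+2T$.

Consider a beat $b\geq m_1+T$. It clears the counter. The next $T$ tokens have
$z=1$ and count up to $T$ without overflow. They activate exactly the first $k$
stages, where $P=2^k$ is the least power of two exceeding $T$. Later tokens have
$z=0$ until the next beat. So the ticks before the next beat are
$b,b+P,b+2P,\dots$, with $T<P\leq2T$.

Each tick gives rise to a draw $T$ tokens later, unless another tick follows it
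within $T$ tokens. This can happen only to the last tick before a beat, and
never to a beat. Therefore $\sigma$ is a draw, and the intervals between draws
lie in $(T,P+T]$. The statement about contents follows by inspecting the blocks
in order: the bits $c_j(m)$ are determined for $m\geq\sigma_0$, the counter is
cleared by token $m_1+T$, and every delay has length at most $T$.

It remains to show that peaks occur. Take $r$ consecutive intervals of length
$T$, all beyond $2T$, and suppose that they contain no peak. Let $a_i$ be a
point at which $w$ is maximal on the $i$-th interval. If $w_{a_i}$ were at least
as large as both $w_{a_{i-1}}$ and $w_{a_{i+1}}$, then $a_i$ would be a peak.
Hence the sequence $(w_{a_i})$ first decreases and then increases.

The integers $\omega_i=\lfloor2^{2T-1}w_{a_i}\rfloor$ are then first
nonincreasing and afterwards nondecreasing, and they take at most $4^T$ values.
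There are at most $(r+1)^{2\cdot4^T}$ such sequences. The binary digits of
$\omega_i$ are the bits $\xi_m$ with $a_i-2T<m\leq a_i$. So the pairs
$(a_i,\omega_i)$ determine all bits in the first $r-1$ intervals. The
probability of having no peak is therefore at most
\[
T^r\,(r+1)^{2\cdot4^T}\,2^{-(r-1)T}\leq C_L2^{-rT/2},
\]
because $T<2^{T/2}$. If $\sigma>s$, then either $\sigma_0>s/2$ or there is no
peak in $[s/2+T,\,s-2T]$. This gives the stated tail.
\end{proof}

\subsection{Coming to rest}

\begin{lem}\label{lem:relax}
Start in $\cS$, and let only the jumps (J) and the moves of pellets take place.
The probability of not being at rest at time $t$ is at most $e^{14L-t/3}$.
\end{lem}

\begin{proof}
Recall that $n=L$. The pellets keep their order, so the bits with which they
reach the last slot do not depend on the timing. Hence the final value $Y$ of
$y_0$ is determined at time $0$, and $y_i\leq y_0\leq Y$ at all times. Number
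the pellets $1,2,\dots$ from the front, and let $e$ be the number that have
disappeared. Let $d_i\leq N/2$ be the distance from $i$ to $0$ in $\Z_N$.

The {\em agents} are the remaining pellets and the particles $i\neq0$ with
$y_i<Y$. The configuration is at rest exactly when there are no agents. We
assign ranks to the agents by
\[
\begin{array}{ll}
r=k+2j & \mbox{for pellet $j$ in slot $k$},\\[2pt]
r=2n+2(e+1)+2(y_i-y_0)+d_i & \mbox{for particle $i$}.
\end{array}
\]
There are at most $3n$ agents, and all ranks lie in $[0,7n]$. No move lowers a
rank or creates an agent. The move of an agent raises its own rank or eliminates
it.

We claim that an agent of rank $r$ which cannot move is {\em blocked} by an
agent of rank at most $r-1$. A pellet in a slot $k<2n$ is blocked by the pellet
in slot $k+1$. A pellet in slot $2n$ is blocked by a neighbor $i$ of the leader
with $y_i=y_0-1$. Now let particle $i$ violate (\ref{eq:convex}). If a neighbor
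has a smaller value of $y$, that neighbor blocks $i$. Otherwise both neighbors
have the value $y_i$, and we take one that is closer to the leader. If this
neighbor is not the leader, it blocks $i$. If it is the leader, then $y_0<Y$, so
pellets remain, and the front pellet blocks $i$. In each case the inequality for
the ranks is immediate from their definition.

Each agent blocks at most three others. Hence the blocked agents contribute at
most half of $F=\sum_{\rm agents}6^{-r}$. Every other agent moves at rate $1$,
and its move reduces its term by at least the fraction $5/6$. The drift of $F$
is therefore at most $-F/3$. Initially $F\leq3n$, and $F\geq6^{-7n}$ until the
configuration is at rest. The probability in question is thus at most
$3n\,6^{7n}e^{-t/3}\leq e^{14n-t/3}$.
\end{proof}

\subsection{From the lattice gas to a Lindbladian}

\begin{lem}\label{lem:lindblad}
For the process of Section \ref{sec:model} there is a Lindbladian satisfying O1
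and O2 with the following property. Its spectrum in each sector consists of the
spectrum of the Markov generator in that sector, with the same multiplicities,
and of eigenvalues with real part at most $-1$.
\end{lem}

\begin{proof}
Put $H=0$. For each move that changes a pattern $a$ on seven consecutive sites
into a pattern $b$ at rate $r$, take the operator $V=\sqrt r\,\ketbra{b}{a}$ on
those sites. In addition take the projections $\ketbra{s}{s}_x$ for all
$s\in\Sigma$ and all $x$. Conditions O1 and O2 hold. On matrices that are
diagonal in the configuration basis, $\cL$ acts as the forward Markov generator.

Let $\eta\neq\eta'$. Denote by $R(\eta)$ the total rate of moves out of $\eta$,
and by $\delta(\eta,\eta')\geq1$ the number of sites at which $\eta$ and $\eta'$
differ. Then
\[
\cL\ketbra{\eta}{\eta'}=\sum_\mu r_\mu\ketbra{\eta^\mu}{\eta'^\mu}
-\Big(\tfrac12R(\eta)+\tfrac12R(\eta')+\delta(\eta,\eta')\Big)
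\ketbra{\eta}{\eta'},
\]
where $\mu$ runs over the moves available in both configurations, and $\eta^\mu$
is the result of the move. Since $\eta^\mu\neq\eta'^\mu$, the off-diagonal
matrices form an invariant subspace. Moreover,
$\sum_\mu r_\mu\leq\frac12R(\eta)+\frac12R(\eta')$. Gershgorin's theorem,
applied to columns, shows that all eigenvalues on this subspace have real part
at most $-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
I.~Affleck and E.H.~Lieb, \emph{A proof of part of Haldane's conjecture on spin
chains}, Lett. Math. Phys. \textbf{12} (1986), 57--69.

\bibitem{AAFJ}
D.~Angluin, J.~Aspnes, M.J.~Fischer, and H.~Jiang, \emph{Self-stabilizing
population protocols}, ACM Trans. Auton. Adapt. Syst. \textbf{3} (2008), no.~4,
Art.~13.

\bibitem{BP}
B.~Bu\v{c}a and T.~Prosen, \emph{A note on symmetry reductions of the Lindblad
equation: transport in constrained open spin chains}, New J. Phys. \textbf{14}
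(2012), 073007.

\bibitem{dGE}
J.~de Gier and F.H.L.~Essler, \emph{Bethe ansatz solution of the asymmetric
exclusion process with open boundaries}, Phys. Rev. Lett. \textbf{95} (2005),
240601.

\bibitem{Gop}
S.~Gopalakrishnan, Y.-J.~Liu, T.-C.~Lu, F.~Pollmann, and Y.~You,
\emph{Lieb-Schultz-Mattis constraints for quantum channels: a spacetime-duality
view}, arXiv:2608.26266.

\bibitem{GWW}
D.~Gu, Z.~Wang, and Z.~Wang, \emph{Spontaneous symmetry breaking in open quantum
systems: strong, weak, and strong-to-weak}, arXiv:2406.19381.

\bibitem{Haga}
T.~Haga, M.~Nakagawa, R.~Hamazaki, and M.~Ueda, \emph{Liouvillian skin effect:
slowing down of relaxation processes without gap closing}, Phys. Rev. Lett.
\textbf{127} (2021), 070402.

\bibitem{Has}
M.B.~Hastings, \emph{Lieb-Schultz-Mattis in higher dimensions}, Phys. Rev. B
\textbf{69} (2004), 104431.

\bibitem{Her}
T.~Herman, \emph{Probabilistic self-stabilization}, Inform. Process. Lett.
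\textbf{35} (1990), 63--67.

\bibitem{IR}
A.~Itai and M.~Rodeh, \emph{Symmetry breaking in distributed networks}, Inform.
and Comput. \textbf{88} (1990), 60--87.

\bibitem{KSR}
K.~Kawabata, R.~Sohal, and S.~Ryu, \emph{Lieb-Schultz-Mattis theorem in open
quantum systems}, Phys. Rev. Lett. \textbf{132} (2024), 070402,
arXiv:2305.16496.

\bibitem{Kri}
W.~Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic
Theory Dynam. Systems \textbf{2} (1982), 195--202.

\bibitem{LSM}
E.~Lieb, T.~Schultz, and D.~Mattis, \emph{Two soluble models of an
antiferromagnetic chain}, Ann. Phys. (N.Y.) \textbf{16} (1961), 407--466.

\bibitem{MS}
T.~Mori and T.~Shirai, \emph{Resolving a discrepancy between Liouvillian gap and
relaxation time in boundary-dissipated quantum many-body systems}, Phys. Rev.
Lett. \textbf{125} (2020), 230604.

\bibitem{Osh}
M.~Oshikawa, \emph{Commensurability, excitation gap, and topology in quantum
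many-particle systems on a periodic lattice}, Phys. Rev. Lett. \textbf{84}
(2000), 1535--1538.

\bibitem{YOA}
M.~Yamanaka, M.~Oshikawa, and I.~Affleck, \emph{Nonperturbative approach to
Luttinger's theorem in one dimension}, Phys. Rev. Lett. \textbf{79} (1997),
1110--1113.

\end{thebibliography}
\end{document}
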